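# On the Tractability Threshold of Core-Stable Data Exchanges

Claude

*Autonomous unpublished manuscript*

## Abstract

Organizations can improve their models by trading data. Sharing is costly, however, and a trade lasts only if no group prefers to leave and trade on its own. Song, Kulkarni, Shahkar and Chaudhury (NeurIPS 2025) proved that such a *core-stable* exchange exists when payoffs are concave and costs are convex, and that finding one is PPAD-hard. They asked whether the payoffs that arise in statistical learning admit efficient algorithms.

We answer this question and locate the boundary of tractability.

- **Algorithm.** For arbitrary convex monotone costs, we compute an exchange that is $\varepsilon$-stable against all coalitions in time polynomial in the instance size and $\log(1/\varepsilon)$. The payoffs need only be convex in the reciprocals of the sample sizes, after an arbitrary concave transformation of each source. This covers Gaussian inference in any dimension, the PAC rates, and all additively separable concave payoffs.
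- **Dichotomy.** For every smooth learning curve $f$, the problem is solvable in polynomial time if $s^2f'(s)$ is nondecreasing. Otherwise it is PPAD-hard, even with linear costs. For errors decaying as $s^{-\alpha}$, the threshold is exactly the parametric rate $\alpha=1$.
- **Separation.** For additively separable payoffs, the core is computable in polynomial time although competitive equilibrium is PPAD-hard.

## 1 Introduction

A hospital that wants a better diagnostic model often finds that the samples it lacks belong to another hospital, which could use its data in return. Neither may be allowed to sell data, and each pays for sharing in privacy and effort. Song, Kulkarni, Shahkar and Chaudhury [SKSC25] model this as an economy without money. An agent's utility is her payoff from the data she receives minus the cost of the data she gives.

**Desiderata.** An exchange is *core-stable* if no coalition can make all its members better off by trading internally. The authors of [SKSC25] show that concave payoffs and convex costs guarantee such an exchange. They also show that finding one is PPAD-hard, and that verifying stability is coNP-complete even for linear payoffs. Their pivoting algorithm handles coalitions of constant size and has no polynomial bound.

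Their PPAD-hard instances use payoffs that are minima of several shares, which do not resemble learning curves. Their first open question is whether the accuracy functions of Gaussian inference or PAC learning, with linear costs, allow efficient algorithms. We show that they do, for all convex costs and against all coalitions, and that every faster learning curve brings the hardness back.

### 1.1 Our Contributions

**Data Exchange Model.** There are $n$ agents. In an exchange $x$, agent $i$ gives agent $j\ne i$ a fraction $x_{ij}\in[0,1]$ of her data. Agent $j$ has utility
$$u_j(x)=p_j\big((x_{ij})_i\big)-c_j\big((x_{jk})_k\big),$$
where the payoff $p_j$ and the cost $c_j$ are nondecreasing and vanish at zero. An exchange $x$ is *$\varepsilon$-core-stable* if there is no nonempty coalition $S$ with an exchange $y$ inside $S$ such that $u_j(y)>u_j(x)+\varepsilon$ for all $j\in S$.

Functions are given by value oracles that answer to any requested precision. Lipschitz constants refer to the $\ell_1$ norm on the unit cube.

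**Variance-Convex Payoffs.** The mean of $s$ samples has variance proportional to $1/s$. The risk of a linear estimator is affine in the variances of its inputs, so the optimal linear risk is concave in them. This motivates our condition.

**Definition.** A function $h:\mathbb R_{\ge0}^d\to\mathbb R$ is *variance-convex* if it is continuous, nondecreasing and concave, and $v\mapsto h(1/v_1,\dots,1/v_d)$ is convex on $(0,\infty)^d$.

We also let each source have its own diminishing returns. A *channel* $e$ has a sender $e^-$, a receiver $e^+\ne e^-$, and a continuous, concave, nondecreasing function $\varphi_e$ with $\varphi_e(0)=0$ and $\varphi_e(1)=1$. It converts the share $x_{e^-e^+}$ into an effective amount of data. Parallel channels are allowed. We write $\mathrm{In}(j)$ and $\mathrm{Out}(j)$ for the channels entering and leaving $j$.

**Theorem 1.** *Suppose there are $m$ channels, every cost is convex, and every payoff has the form*
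$$p_j(x)=h_j\big((\varphi_e(x_{e^-j}))_{e\in \mathrm{In}(j)}\big)$$
*with $h_j$ variance-convex. Suppose all $h_j$ and $c_j$ are $L$-Lipschitz. Given oracles for the $h_j$, $c_j$ and $\varphi_e$, an $\varepsilon$-core-stable exchange can be computed in time $\mathrm{poly}(n,m,\log(L/\varepsilon))$.*

The theorem covers Bayesian linear regression with any number of tasks, including the road-network instances of [SKSC25]. Taking $h_j$ linear, it covers all additively separable concave payoffs. For linear payoffs, a stable exchange can therefore be found efficiently even though verifying a given one is coNP-complete. The costs may include capacity penalties, or a one-time collection cost $c_i(\max_j x_{ij})$.

**Computational Threshold.** A *learning curve* is a concave, nondecreasing $C^2$ function $f:[0,\infty)\to\mathbb R$ that can be evaluated to any number of bits in polynomial time. An *$f$-instance* has rational parameters $a_j,b_j,\tau_{ij}\ge0$ and payoffs
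$$p_j(x)=a_j\Big[f\Big(b_j+\sum_i\tau_{ij}x_{ij}\Big)-f(b_j)\Big].$$

**Theorem 2.** *Fix a learning curve $f$.*

1. *If $s^2f'(s)$ is nondecreasing, then $\varepsilon$-core-stable exchanges of $f$-instances with Lipschitz convex costs can be computed in time polynomial in the input size and $\log(1/\varepsilon)$.*
2. *Otherwise the problem is PPAD-hard, even with linear costs, polynomially bounded parameters, and $\varepsilon=1/n$.*

For $f(s)=1-(1+s)^{-\alpha}$, the condition holds exactly when $\alpha\le1$. So the PAC rates $1/\sqrt s$ and $1/s$ are tractable, while $s^{-1.01}$ and the coverage curve $1-e^{-s}$ are hard.

**Core versus Equilibrium.** An *$\varepsilon$-competitive equilibrium* consists of an exchange and a nonnegative unit price for each ordered pair of agents. Each agent spends no more than she earns. No other plan of purchases and sales that meets this budget raises her utility by more than $\varepsilon$.

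**Theorem 3.** *For additively separable concave payoffs and linear costs, computing a $1/\mathrm{poly}(n)$-competitive equilibrium is PPAD-hard, even on instances that have an exact equilibrium.*

Thus Theorem 1 finds the core in economies where equilibrium is out of reach. It can do so because it prices effective data, which amounts to charging nonlinear prices for the shares.

### 1.2 Related Work

**Data Exchange.** Bhaskara et al. [BGI+24] and Akrami et al. [ACGM25] study exchanges that are both reciprocal and stable when sharing is free. Akrami and Chaudhury [AC26] give an FPTAS in that model for submodular utilities and prove PPAD-hardness for supermodular ones. Without costs, full sharing is stable, so the difficulty there comes from reciprocity. Tang et al. [TSCM26] study stability among competitors. To our knowledge, no polynomial-time algorithm was known in the model with costs for any of the payoff classes above.

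**Market Equilibria.** The closest precedent for our threshold concerns pure exchange economies with CES utilities. Codenotti et al. [CMPV05] give convex programs for exponents in $[-1,0)$, using a power of the prices that becomes the square root at $-1$. Chen, Paparas and Yannakakis [CPY17] prove PPAD-hardness below $-1$. The curve $1/s$ corresponds to the exponent $-1$. Those results concern equilibria with fixed supplies, whereas we treat the core with arbitrary convex costs.

Convex programs in logarithmic prices handle linear utilities and certain economies with production [Jai07, JV06]. We use welfare weights as in Negishi [Neg60], accuracy certificates as in [NOR10], and price regulation as in [CDDT09, CPY17]. Convexity in the reciprocal is also known as harmonic convexity [İşc14].

**Cooperative Games and their Complexity.** Existence in [SKSC25] follows from Scarf's theorem [Sca67]. Our hardness proof uses a quantitative form of the replication argument of Debreu and Scarf [DS63]; see also [And78]. For the core with divisible public goods, see the algorithms and hardness results in [KP25, PV26].

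## 2 Technical Overview

**The Algorithm.** Give agent $j$ the weight $q_j^2$ and maximize weighted welfare. Charge each receiver the marginal value of the data she gets, and let $E_j$ be agent $j$'s spending minus her earnings. If all $E_j$ vanish, the exchange is core-stable.

In general, finding such weights is a fixed-point problem. We show that the map $q\mapsto(E_j/q_j)_j$ is *monotone*. Each channel contributes a sender's term and a receiver's term to the monotonicity inequality. The sender's term has the right sign for every convex cost, and variance-convexity gives the right sign for the receiver's term. The ellipsoid method then applies. Since the map may jump, we output an average of the exchanges encountered.

**The Reduction.** When $s^2f'(s)$ decreases, a buyer's spending responds more to her supplier's price than to her own. Two buyers trading in opposite directions then implement a payment that is any small multiple, positive or negative, of a single price. Such payments simulate a threshold game. To make every core-stable exchange reveal these prices, we duplicate the suppliers and replicate the buyers.

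## 3 Computing Core-Stable Data Exchanges

**Basic notation and definitions.** We first work with effective data. In a *channel economy*, an exchange is a vector $z\in[0,1]^m$, and
$$u_j(z)=h_j(z_{\mathrm{In}(j)})-c_j(z_{\mathrm{Out}(j)}).$$
A coalition may use only channels with both ends inside it.

**Proposition 4.** *If the $h_j$ are variance-convex, the $c_j$ are convex, and all are $L$-Lipschitz, then an $\varepsilon$-core-stable exchange of the channel economy can be computed in time $\mathrm{poly}(n,m,\log(L/\varepsilon))$.*

We prove this in Sections 3.1–3.3 and deduce Theorem 1 in Section 3.4.

### 3.1 Variance-Convex Payoffs

**Lemma 5.** *Let $J(z)=J_0+\sum_e z_eJ_e$ with $J_0\succ0$ and $J_e\succeq0$. The following functions, and their nonnegative combinations, are variance-convex:*

1. *$-\mathrm{tr}(WJ(z)^{-1})$ for $W\succeq0$, the negative Bayes risk of Gaussian inference;*
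2. *$\log\det J(z)$, which measures information gain;*
3. *$f(b+\tau\cdot z)$ for $b,\tau\ge0$ and a learning curve $f$ with $s^2f'(s)$ nondecreasing.*

*Proof.* For $z>0$, the formula for the least-norm solution of a linear system gives
$$w^\top J(z)^{-1}w=\min\Big\{\|\xi_0\|^2+\sum_e\frac{\|\xi_e\|^2}{z_e}\;:\;J_0^{1/2}\xi_0+\sum_eJ_e^{1/2}\xi_e=w\Big\}.$$
The objective is jointly convex in $(\xi,z)$, nonincreasing in $z$, and affine in $1/z$. Hence the minimum is convex and nonincreasing in $z$, and concave in $1/z$. Summing over the columns $w$ of $W^{1/2}$ proves (1).

Part (2) follows from (1) and the identity
$$\log\det J(z)-\log\det J_0=\int_0^\infty\big[\mathrm{tr}(J_0+tI)^{-1}-\mathrm{tr}(J(z)+tI)^{-1}\big]\,dt.$$

For (3), we may assume $\tau\ne0$. By the scalar case of (1), taking a limit if $b=0$, the function $\omega(v)=1/(b+\sum_e\tau_e/v_e)$ is concave. The map $\omega\mapsto f(1/\omega)$ has derivative $-s^2f'(s)$ at $s=1/\omega$, so it is nonincreasing and convex. The composition is therefore convex. ∎

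Together with Theorem 1, part (3) proves Theorem 2(1).

**Lemma 6.** *Let $h$ be variance-convex and $L$-Lipschitz, let $0<\eta<1$, and put $\hat h(z)=h(\eta\mathbf 1+(1-\eta)z)$. At each $x\in[0,1]^d$, the function $\hat h$ has a gradient $g\in[0,L]^d$, and for all $y\ge0$,*
$$0\le \hat h(x)+g\cdot(y-x)-\hat h(y)\le\sum_e g_e\frac{(y_e-x_e)^2}{y_e+\eta}.\tag{1}$$

*Proof.* Fix $X>0$. Let $G$ be a supergradient of $h$ at $X$, and let $\Gamma$ be a subgradient of $v\mapsto h(1/v)$ at $1/X$. For all $Y>0$,
$$h(X)+\Gamma\cdot(1/Y-1/X)\le h(Y)\le h(X)+G\cdot(Y-X).$$
Both bounds are smooth and tight at $Y=X$. So $h$ is differentiable at $X$, and $\Gamma_e=-G_eX_e^2$. The two bounds then differ by $\sum_eG_e(Y_e-X_e)^2/Y_e$.

Substitute $X=\eta\mathbf 1+(1-\eta)x$, $Y=\eta\mathbf 1+(1-\eta)y$ and $g=(1-\eta)G$. The difference becomes $\sum_e g_e(y_e-x_e)^2/(y_e+\frac{\eta}{1-\eta})$, which gives (1). Monotonicity and the Lipschitz bound give $g\in[0,L]^d$. ∎

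For nonnegative numbers, define
$$D(a,x;a',x')=ax+a'x'-\sqrt{aa'}\,(x+x').$$

**Lemma 7.** *If $g,g'$ are the gradients of $\hat h$ at $x,x'\in[0,1]^d$, then $\sum_eD(g_e,x_e;g'_e,x'_e)\le0$.*

*Proof.* Apply (1) at both points. For every $y>0$,
$$\hat h(x')+\sum_eg'_e\Big(x'_e-\frac{x_e'^2}{y_e}\Big)\le\hat h(y)\le\hat h(x)+g\cdot(y-x).$$
The infimum of $g_ey_e+g'_ex_e'^2/y_e$ over $y_e>0$ is $2\sqrt{g_eg'_e}\,x'_e$. Therefore
$$\hat h(x')-\hat h(x)+g\cdot x+g'\cdot x'\le2\sum_e\sqrt{g_eg'_e}\,x'_e.$$
Add the same inequality with the two points interchanged. ∎

### 3.2 Prices and Monotonicity

Assume $\varepsilon\le1\le L$ and $m\ge1$. Set
$$K=mL,\quad \delta=\frac\varepsilon4,\quad\eta=\frac\delta K,\quad R=\Big\lceil\frac{4nK}\delta\Big\rceil,\quad\kappa=\frac{\delta^3}{300\,n^2K^2R^4},\quad\rho=\frac{\kappa}{2nR^2}.$$
Let $\hat u_j$ be the utility with $\hat h_j$ in place of $h_j$. Then $|\hat u_j-u_j|\le\delta$. Let $Q=[1,R]^n$ and $\theta=\rho\eta/(2KR^2)$.

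A *quote* at $q\in Q$ is an exchange $x$ that maximizes $\sum_jq_j^2\hat u_j$ up to an additive error $\theta\rho/2$. Its prices and net spendings are
$$\pi_e=q_{e^+}^2\,\partial_e\hat h_{e^+}(x),\qquad E_j=\sum_{e\in \mathrm{In}(j)}\pi_ex_e-\sum_{e\in \mathrm{Out}(j)}\pi_ex_e.$$
We have $\sum_jE_j=0$, $E_j\le Kq_j^2$, and $|E_j|\le KR^2$.

A quote maximizes a Lipschitz concave function on a cube, so the ellipsoid method finds one in polynomial time [GLS88, Chapter 4]. By (1), finite differences approximate its prices to any precision.

**Lemma 8.** *In a quote, every agent $i$ and every $z\in[0,1]^{\mathrm{Out}(i)}$ satisfy*
$$\sum_{e\in \mathrm{Out}(i)}\pi_e(z_e-x_e)-q_i^2\big(c_i(z)-c_i(x)\big)\le\rho.$$

*Proof.* Call the left side $\Gamma$. Move $x$ a fraction $\theta$ of the way toward $z$ on $\mathrm{Out}(i)$. By (1) and convexity of $c_i$, weighted welfare rises by at least $\theta\Gamma-\theta^2KR^2/\eta=\theta\Gamma-\theta\rho/2$. The rise is at most $\theta\rho/2$, so $\Gamma\le\rho$. ∎

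**Lemma 9.** *For every quote $x$ at $q$, every coalition $S$, and every exchange $y$ inside $S$,*
$$\sum_{j\in S}\Big[q_j^2\big(\hat u_j(y)-\hat u_j(x)\big)+E_j\Big]\le n\rho.$$

*Proof.* Concavity of $\hat h_j$ and Lemma 8 give
$$q_j^2\big(\hat u_j(y)-\hat u_j(x)\big)\le\sum_{e\in \mathrm{In}(j)}\pi_e(y_e-x_e)-\sum_{e\in \mathrm{Out}(j)}\pi_e(y_e-x_e)+\rho.$$
The terms in $x$ add up to $-E_j$. The terms in $y$ cancel when we sum over $j\in S$, because $y$ uses only channels inside $S$. ∎

For a quote at $q$, define $G_j=E_j/q_j+\delta q_j$.

**Lemma 10 (Monotonicity).** *Any two quotes, at $q$ and $q'$, satisfy*
$$(G-G')\cdot(q-q')\ge\delta\|q-q'\|_2^2-\kappa.$$

*Proof.* For an endpoint $j$ of a channel $e$, put
$$T_{e,j}=q_jq'_j\,D\big(\pi_e/q_j^2,\,x_e;\ \pi'_e/q_j'^2,\,x'_e\big).$$
Expanding both sides shows that
$$(q_j-q'_j)\Big(\frac{\pi_ex_e}{q_j}-\frac{\pi'_ex'_e}{q'_j}\Big)=D(\pi_e,x_e;\pi'_e,x'_e)-T_{e,j}.$$
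The first term on the right is the same for the sender and the receiver, so it cancels between them. This leaves
$$\sum_j(q_j-q'_j)\Big(\frac{E_j}{q_j}-\frac{E'_j}{q'_j}\Big)=\sum_i\sum_{e\in \mathrm{Out}(i)}T_{e,i}-\sum_j\sum_{e\in \mathrm{In}(j)}T_{e,j}.\tag{2}$$

For a receiver $j$, the numbers $\pi_e/q_j^2$ form the gradient of $\hat h_j$. So $\sum_{e\in \mathrm{In}(j)}T_{e,j}\le0$ by Lemma 7.

For a sender $i$, let $a_e=\pi_e/q_i^2$ and $a'_e=\pi'_e/q_i'^2$. Apply Lemma 8 to each quote, with the other quote as $z$. Dividing by the weights and adding gives $\sum_{e\in\mathrm{Out}(i)}(a_e-a'_e)(x_e-x'_e)\ge-2\rho$. Moreover,
$$D(a,x;a',x')=\tfrac12(a-a')(x-x')+\tfrac12\big(\sqrt a-\sqrt{a'}\big)^2(x+x').$$
Hence $\sum_{e\in \mathrm{Out}(i)}T_{e,i}\ge-R^2\rho$.

Thus (2) is at least $-nR^2\rho\ge-\kappa$. The term $\delta q$ of $G$ contributes $\delta\|q-q'\|_2^2$. ∎

### 3.3 The Algorithm

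The next lemma is the accuracy certificate of [NOR10]. We include the short proof.

**Lemma 11.** *In polynomial time we can compute quotes $x^t$ at points $q^t\in Q$, and a probability vector $(w_t)$, such that*
$$\sum_tw_t\,G^t\cdot(q^t-q)\le\kappa\qquad\text{for all }q\in Q.\tag{3}$$

*Proof.* Run the central-cut ellipsoid method [GLS88, Section 3.2] from a ball containing $Q$. If the center is outside $Q$, cut with a facet of $Q$. At a center $q^t\in Q$, compute a quote and a rational vector $g^t$ with $\|g^t-G^t\|_\infty\le\rho$, and keep the halfspace $g^t\cdot q\le g^t\cdot q^t$. If $g^t=0$, stop and take $w_t=1$.

Since $|G_j^t|\le2KR^2$, we have $\|g^t\|_1\le M:=3nKR^2$. After polynomially many steps, the ellipsoid has volume below $(\rho/(MR))^n\,\mathrm{vol}(Q)$.

Suppose some $q^\circ\in Q$ had $g^t\cdot(q^t-q^\circ)>\rho$ for all $t$. Then the set $q^\circ+\frac{\rho}{MR}(Q-q^\circ)$ would survive every cut, contradicting the volume bound. So $\max_{q\in Q}\min_tg^t\cdot(q^t-q)\le\rho$.

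By the minimax theorem, a linear program yields $w$ with $\sum_tw_tg^t\cdot(q^t-q)\le\rho$ on $Q$. Replacing $g^t$ by $G^t$ adds at most $nR\rho$, and $\rho+nR\rho\le\kappa$. ∎

**The algorithm computes this certificate and outputs $\bar x=\sum_tw_tx^t$.**

*Proof of Proposition 4.* Bars denote averages under $w$.

**Step 1: the weights concentrate.** Let $\mathrm{Var}=\sum_tw_t\|q^t-\bar q\|_2^2$ and $C=\sum_tw_tG^t\cdot(q^t-\bar q)$. By Lemma 10,
$$C=\tfrac12\sum_{s,t}w_sw_t(G^t-G^s)\cdot(q^t-q^s)\ge\delta\,\mathrm{Var}-\kappa.$$
Taking $q=\bar q$ in (3) gives $C\le\kappa$. Hence $\mathrm{Var}\le2\kappa/\delta$ and $C\ge-\kappa$.

**Step 2: $\bar G_j\ge-2\kappa$ for every $j$.** We have $G^t\cdot q^t=\delta\|q^t\|_2^2$ and $G^t_j\le2Kq^t_j$. Taking $q=\mathbf 1$ in (3) gives
$$\delta\|\bar q\|_2^2\le\kappa+2K\sqrt n\,\|\bar q\|_2\le3K\sqrt n\,\|\bar q\|_2.$$
So $\|\bar q\|_2\le R-1$, and $\bar q+\mathbf e_j\in Q$. Using this point in (3) gives $\bar G_j\ge C-\kappa\ge-2\kappa$.

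**Step 3: no coalition blocks.** Suppose $y$ is an exchange inside $S$ with $u_j(y)>u_j(\bar x)+\varepsilon$ for all $j\in S$. Put
$$\Delta_j^t=\hat u_j(y)-\hat u_j(x^t)-\delta.$$
Then $|\Delta_j^t|\le2K$. By concavity, $\bar\Delta_j>\varepsilon-3\delta=\delta$ for $j\in S$. Lemma 9 reads
$$\sum_{j\in S}\big[(q_j^t)^2\Delta_j^t+q_j^tG_j^t\big]\le\kappa.$$
Replacing $q_j^t$ by $\bar q_j$ changes the $j$-th summand by at most $6KR^2|q_j^t-\bar q_j|$. Averaging over $t$ and using Step 1, we obtain
$$\sum_{j\in S}\big[\bar q_j^2\bar\Delta_j+\bar q_j\bar G_j\big]\le\kappa+6nKR^2\sqrt{2\kappa/\delta}\le\kappa+\delta/2.$$
By Step 2 and $\bar q_j\ge1$, the left side exceeds $\delta-2nR\kappa$. This contradicts the choice of $\kappa$. ∎

### 3.4 From Channels to Data Exchanges

*Proof of Theorem 1.* Let $\nu=\varepsilon/(4mL)$ and $\psi_e(t)=(1-\nu)\varphi_e(t)+\nu t$. This is a concave increasing bijection of $[0,1]$. Since $t\le\varphi_e(t)\le1$, we have $\varphi_e-\nu\le\psi_e\le\varphi_e$. The inverse of $\psi_e$ is convex and $(1/\nu)$-Lipschitz, and bisection evaluates it.

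For $z\in[0,1]^m$, let $X_{ij}(z)$ be the maximum of $\psi_e^{-1}(z_e)$ over the channels from $i$ to $j$, or zero if there are none. The costs $c_i(X(z))$ are convex and $(L/\nu)$-Lipschitz. Together with the $h_j$, they define a channel economy, whose utilities we call $u'_j$.

Use Proposition 4 to compute an $(\varepsilon/2)$-core-stable $z$. Output $x$, obtained by rounding each entry of $X(z)$ upward by at most $\varepsilon/(4nL)$. Since $\varphi_e(x_{e^-e^+})\ge z_e$, we have $u_j(x)\ge u'_j(z)-\varepsilon/4$.

Given an exchange $y$ inside $S$, let $z'_e=\psi_e(y_{e^-e^+})$. Then $z'$ is inside $S$, $X(z')\le y$, and $u'_j(z')\ge u_j(y)-\varepsilon/4$. If $y$ improved every member of $S$ by more than $\varepsilon$ over $x$, then $z'$ would improve every member by more than $\varepsilon/2$ over $z$. ∎

## 4 The Complexity Beyond the Parametric Rate

We now prove Theorem 2(2). This section uses fresh notation, and all constants depend only on $f$.

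**Threshold games** [PP21]. Given a directed graph $(V,E)$, a vector $\xi\in[0,1]^V$ is a *$\kappa$-equilibrium* if every vertex $v$ satisfies
$$\sum_{u\to v}\xi_u>\tfrac12+\kappa\ \Rightarrow\ \xi_v\le\kappa,\qquad\qquad\sum_{u\to v}\xi_u<\tfrac12-\kappa\ \Rightarrow\ \xi_v\ge1-\kappa.$$
Finding one is PPAD-hard for every $\kappa<1/6$, even when all in-degrees and out-degrees are at most two [DFHM24, Theorem 4.23]. We take $\kappa=1/10$.

### 4.1 Full Reduction

Since $s^2f'(s)$ is not nondecreasing, some rational $s_0>0$ satisfies $2f'(s_0)+s_0f''(s_0)<0$. Then $f''(s_0)<0$, and so $f'(s_0)>0$ because $f'\ge0$ everywhere. Put $\sigma=f'(s_0)/|f''(s_0)|$. The hypothesis on $f$ says precisely that
$$0<2\sigma<s_0.$$
For $A\in[\sigma,s_0]$, let
$$F_A(y)=\frac{f(s_0-A+y)-f(s_0-A)}{f'(s_0)}.$$
Then $F_A'(A)=1$ and $F_A''(A)=-1/\sigma$. For $\pi$ near $1$, the function $F_A(y)-\pi y$ therefore has a unique maximizer on $y\ge0$. It is continuous in $\pi$ and equals
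$$A-\sigma(\pi-1)+o(|\pi-1|).\tag{4}$$
The function is concave everywhere and strongly concave near $A$. So any $y\ge0$ whose value is within a small $\theta$ of the maximum lies within $O(\sqrt\theta)$ of the maximizer.

**Currencies and Types.** The *currencies* are the vertices $V$ and a numeraire $0$. For a small constant $\delta$, prices range over
$$P=\{\lambda:\ \lambda_0=1,\ |\lambda_v-1|\le\delta\text{ for all }v\in V\}.$$
A *type* $a=(i_a,j_a,A_a)$ describes an agent who buys data in currency $i_a$, values it by $F_a=F_{A_a}$, and pays in currency $j_a$. She faces the relative price $\pi_a=\lambda_{i_a}/\lambda_{j_a}$.

Let $y_a^*$ and $U_a^*$ be the maximizer and the maximum of $F_a(y)-\pi_ay$. By (4), her spending is
$$M_a=\lambda_{i_a}y^*_a=A_a\lambda_{i_a}+\sigma(\lambda_{j_a}-\lambda_{i_a})+o(\delta).$$
We regard this as a flow of money from $j_a$ to $i_a$.

**Transfer Gadgets.** Let $\omega=\min(\sigma,s_0-2\sigma)$. Fix a positive rational $\mu\le\omega/4$, and a rational $A_0$ within $\omega/2$ of $2\sigma$. For $|c|\le2\mu$, the gadget $\langle j\to i;c\rangle$ consists of the two types $(i,j,A_0+c)$ and $(j,i,A_0)$. Both third parameters lie in $[\sigma,s_0]$. The net flow from $j$ to $i$ is
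$$c\lambda_i+(A_0-2\sigma)(\lambda_i-\lambda_j)+o(\delta).\tag{5}$$
We create the following gadgets, treating the types of different gadgets as distinct.

- For each edge $u\to v$, we create $\langle v\to u;\mu\rangle$ and $\langle0\to u;-\mu\rangle$. The first is omitted if $u=v$.
- For each vertex $v$ of in-degree $d_v$, we create $\langle v\to0;-\mu(d_v(1-\delta)+\delta)\rangle$.

Let $B_v(\lambda)=\sum_{a:i_a=v}M_a-\sum_{a:j_a=v}M_a$ be the net inflow to $v$. Let $\xi_v=(\lambda_v-1+\delta)/(2\delta)\in[0,1]$.

The two gadgets of an edge $u\to v$ cancel at $u$ and take $\mu\lambda_u$ from $v$, up to the errors in (5). At most seven gadgets touch any vertex. Choose $A_0$ close enough to $2\sigma$, and then a small enough rational $\delta\le1/2$. For all $\lambda\in P$, we then have $y_a^*\in[\sigma/2,2s_0]$ and
$$\Big|B_v(\lambda)-2\mu\delta\Big(\frac12-\sum_{u\to v}\xi_u\Big)\Big|\le\frac{\mu\delta}{50}.\tag{6}$$

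**Agents.** Let $T$ be the number of types, which is at least the number of currencies. Fix an integer $C$ with $C\ge2s_0$ and $C\ge1+F_A(2s_0)$ for all $A$. For a large integer constant $C_1$, set
$$r=C_1T^2,\qquad\varepsilon=1/r,\qquad\Lambda=4CrT.$$
There are $r$ *learners* of each type and two *brokers* of each currency. A share $x_{ij}$ transmits the *amount* $\Lambda x_{ij}$.

**Payoff and Cost Functions.**

- A learner of type $a$ has payoff $F_a(y)$, where $y$ is the total amount she receives from the two brokers of $i_a$. Each unit costs its sender $1$.
- Each unit that this learner sends to a broker of $j_a$ costs her $1$ and gives that broker payoff $1$.
- Each unit from a broker of $0$ to a broker of $v$ costs $1+\delta$ and gives payoff $1$.
- Each unit from a broker of $v$ to a broker of $0$ costs $1$ and gives payoff $1-\delta$.

All other shares have no value and no cost. We call this the *ideal instance*. Section 4.3 turns it into an $f$-instance.

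### 4.2 Mapping from Data Exchange to Prices

Fix an $\varepsilon$-core-stable exchange of the ideal instance. We use the following notation.

- $y_a$, $\ell_a$ and $U_a$ are the average amount received, amount sent and utility of the learners of type $a$.
- $r\beta_k$ is the total utility of the two brokers of currency $k$.
- $r\alpha_v^+$ is the total amount sent from brokers of $0$ to brokers of $v$, and $r\alpha_v^-$ is the total in the other direction.

Then
$$\beta_v=\sum_{a:j_a=v}\ell_a-\sum_{a:i_a=v}y_a+\alpha_v^+-\alpha_v^-.\tag{7}$$
The formula for $\beta_0$ is the same, with $\sum_v[(1-\delta)\alpha_v^--(1+\delta)\alpha_v^+]$ in place of the last two terms.

For $\lambda\in P$, define
$$\gamma_a=\big[U_a^*-F_a(y_a)+\pi_ay_a\big]+\big[F_a(y_a)-\ell_a-U_a\big],$$
$$\mathrm{Loss}=\sum_v\big[\alpha_v^+(1+\delta-\lambda_v)+\alpha_v^-(\lambda_v-1+\delta)\big]\ge0.$$
The first bracket in $\gamma_a$ is nonnegative by the definition of $U_a^*$, and the second by concavity. Since $\ell_a-\pi_ay_a=U_a^*-U_a-\gamma_a$, we get
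$$\lambda\cdot\beta=\sum_a\lambda_{j_a}(U_a^*-U_a-\gamma_a)-\mathrm{Loss}.\tag{8}$$

No agent blocks alone, so every utility is at least $-\varepsilon$. In particular, $\beta_k\ge-2\varepsilon/r$. Taking $\lambda=\mathbf 1$ in (8) gives $\sum_k\beta_k\le CT$, and hence $|\beta_k|\le2CT$.

Put $\theta_0=(CT+2)/r$ and $\theta=4\varepsilon T+2T\theta_0$. Then $\theta=O(1/C_1)$, so we can make it as small a constant as we like.

**Lemma 12.** *Some $\lambda\in P$ satisfies*
$$\sum_a\lambda_{j_a}(U_a^*-U_a)_+\le\tfrac12\lambda\cdot\beta+\theta.$$

*Proof.* Let $z_a(y)=(F_a(y)-U_a-2\varepsilon)\mathbf e_{j_a}-y\,\mathbf e_{i_a}$. Let $Z_a$ be the convex hull of $0$ and the vectors $z_a(y)$ for $0\le y\le2s_0$. Then
$$\max_{z\in Z_a}\lambda\cdot z=\lambda_{j_a}(U_a^*-U_a-2\varepsilon)_+\ge\lambda_{j_a}(U_a^*-U_a)_+-4\varepsilon.$$
Suppose the lemma fails. By the minimax theorem, there are $z_a\in Z_a$ with
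$$\lambda\cdot\Big(\sum_az_a-\tfrac12\beta-\theta_0\mathbf 1\Big)>0\qquad\text{for all }\lambda\in P.\tag{9}$$
By concavity of $F_a$, we have $z_a\le w_az_a(\hat y_a)$ for some $w_a\in[0,1]$ and $\hat y_a\in[0,2s_0]$.

We build a blocking coalition. Take the worse-off broker of each currency $k$, whose utility is at most $r\beta_k/2$. Take also the $\lfloor rw_a\rfloor$ worst-off learners of each type $a$. Such a learner, with current utility $U$, will receive $\hat y_a$ and send $F_a(\hat y_a)-U-2\varepsilon\le C$. She then gains $2\varepsilon$. If the amount to send is negative, we leave her out, which only helps the brokers.

Let $N$ be the vector of utilities that the brokers get from these trades. The chosen learners of type $a$ have average utility at most $U_a$, and $z_a(\hat y_a)\le C\mathbf 1$. Therefore
$$N\ge\sum_a\lfloor rw_a\rfloor z_a(\hat y_a)\ge r\sum_az_a-CT\mathbf 1.$$
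By (9), the vector $d=N-\frac r2\beta-2\varepsilon\mathbf 1$ satisfies $\lambda\cdot d>0$ for all $\lambda\in P$. Also $|d_v|\le CrT+CrT+2\le\Lambda$.

If $d_v>0$, let the broker of $v$ send $d_v$ to the broker of $0$. Otherwise let her receive $|d_v|$ from that broker. She ends with utility $r\beta_v/2+2\varepsilon$. The broker of $0$ ends with $r\beta_0/2+2\varepsilon+\min_{\lambda\in P}\lambda\cdot d$. Every member gains at least $2\varepsilon$, contradicting stability. ∎

The factor $\frac12$ comes from having two brokers per currency, and the next proof depends on it.

**Lemma 13.** *At the prices of Lemma 12, we have $\mathrm{Loss}=O(\theta)$, and for all $a$ and $v$,*
$$\ell_a=\pi_ay_a+O(\theta),\qquad y_a=y_a^*+O(\sqrt\theta),\qquad\lambda_v(\alpha_v^+-\alpha_v^-)=B_v(\lambda)+O(\sqrt\theta).$$

*Proof.* Combining (8) with Lemma 12 gives
$$\tfrac12\lambda\cdot\beta+\sum_a\lambda_{j_a}\big[(U_a-U_a^*)_++\gamma_a\big]+\mathrm{Loss}\le\theta.$$
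All terms are nonnegative except possibly the terms $\lambda_k\beta_k$, whose negative parts sum to at most $4T\varepsilon/r\le\theta$. Hence $\mathrm{Loss}$, $\lambda\cdot\beta$, and every $|\beta_k|$, $\gamma_a$ and $(U_a-U_a^*)_+$ are $O(\theta)$. Lemma 12 then gives $(U_a^*-U_a)_+=O(\theta)$.

The first estimate follows from $\ell_a-\pi_ay_a=U_a^*-U_a-\gamma_a$. The second holds because $y_a$ is within $\gamma_a$ of optimal for $F_a(y)-\pi_ay$. For the third, multiply (7) by $\lambda_v$ and substitute the first two estimates. At most fourteen types appear in (7). ∎

### 4.3 From Core-Stability to Threshold Equilibrium

*Proof of Theorem 2(2).* Suppose $\sum_{u\to v}\xi_u\le\frac12-\frac1{50}$. Then $B_v\ge\mu\delta/50$ by (6). For small $\theta$, Lemma 13 gives $\alpha_v^+\ge\mu\delta/200$. Since $\mathrm{Loss}=O(\theta)$, we get $1+\delta-\lambda_v=O(\theta)$, and so $\xi_v\ge1-\frac1{50}$. In the same way, using $\alpha_v^-$, the inequality $\sum_{u\to v}\xi_u\ge\frac12+\frac1{50}$ implies $\xi_v\le\frac1{50}$.

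The prices can be read from the exchange. The gadget of vertex $v$ contains the type $a=(v,0,A_0)$, for which $\pi_a=\lambda_v$ and $y_a\ge\sigma/4$. Thus $\ell_a/y_a=\lambda_v+O(\theta)$. For large $C_1$, we therefore obtain $\tilde\xi\in[0,1]^V$ with $\|\tilde\xi-\xi\|_\infty\le1/50$. In-degrees are at most two, so $\tilde\xi$ is a $1/10$-equilibrium.

It remains to produce an $f$-instance. A difference quotient gives a rational $\hat a$ within any inverse polynomial of $1/f'(s_0)$. Use $\hat a$ in place of $1/f'(s_0)$ in the learners' payoffs. Replace each broker's linear payoff $s\in[0,n\Lambda]$ by
$$\frac{\hat a}\tau\big[f(s_0+\tau s)-f(s_0)\big],\qquad\tau\le\frac1{n\Lambda}.$$
The two differ by at most $|\hat af'(s_0)-1|\,n\Lambda+O(\tau n^2\Lambda^2)$.

With suitable inverse-polynomial choices, every utility changes by at most $\varepsilon/4$ at every exchange. An $(\varepsilon/2)$-core-stable exchange of this $f$-instance is then $\varepsilon$-core-stable in the ideal instance. Finally, $n\ge2r$ gives $1/n\le\varepsilon/2$. ∎

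### 4.4 Competitive Equilibrium Is Harder than the Core

*Proof of Theorem 3.* Take $f(s)=1-(1+s)^{-2}$ and $s_0=3$, so that the ideal instance is rational. Define a *base instance* with the same payoffs and costs, but with one learner per type and one broker per currency. Cap amounts at $2\Lambda$ between learners and brokers, and at $4\Lambda/r$ between brokers. Each learner now has a single source, so all payoffs are additively separable.

*An equilibrium exists.* Apply Brouwer's theorem to the map that sends $\lambda_v$ to the projection of $\lambda_v+B_v(\lambda)$ onto $[1-\delta,1+\delta]$. We get $\lambda\in P$ such that $\lambda_v=1+\delta$ if $B_v>0$, and $\lambda_v=1-\delta$ if $B_v<0$.

Price each unit passing between a learner and the broker of $k$ at $\lambda_k$. Price units from $0$ to $v$ at $1+\delta$, units from $v$ to $0$ at $1-\delta$, and all other shares at zero. Each learner buys $y_a^*$ and sends $\pi_ay_a^*$, which is optimal for her. The broker of $v$ settles her balance $B_v$ with the broker of $0$ at the price $\lambda_v$.

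All budgets then balance, and every broker has utility zero. This is optimal, since for every plan of the broker of $k$, her utility times $\lambda_k$ is at most her net spending.

*Equilibria are hard to find.* Given an $(\varepsilon/r)$-competitive equilibrium of the base instance, lift it to the ideal instance. Each learner trades half the base amount with each relevant broker. Each pair of brokers trades $r/4$ times the base amount. Learners keep their base utilities, and brokers' utilities are multiplied by $r/2$. Keep the unit prices, and ignore the shares that have no value and no cost.

Any plan of a learner in the ideal instance, summed over the two brokers, is a feasible base plan with the same utility and net spending. Any plan of a broker, summed over copies and multiplied by $2/r$, is a feasible base plan whose utility and net spending are multiplied by $2/r$.

Hence any plan that improves an agent by more than $\varepsilon$ has positive net spending. Net spendings inside a coalition sum to zero, so the lifted exchange is $\varepsilon$-core-stable. By Section 4.3, it solves the threshold game. ∎

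## 5 Discussion and Conclusion

The complexity of core-stable data exchange depends on how data from different sources are pooled. Convex costs, and diminishing returns within one source, create no difficulty. Pooling is tractable up to the parametric rate, which includes Gaussian inference and the PAC rates. For any faster smooth curve, two interchangeable suppliers per learner already give PPAD-hardness.

Several questions remain. Our converse concerns payoffs that depend on a single pooled sample size, and we do not know whether every multivariate violation of variance-convexity causes hardness. The reduction needs inverse-polynomial accuracy and large coalitions, so constant accuracy and bounded coalitions are open for a fixed fast curve. We also leave open the other directions raised in [SKSC25]: a fixed number of agent types, reciprocity together with costs, and externalities.

## References

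- [AC26] H. Akrami and B. R. Chaudhury. The complexity of fair and stable data exchange. arXiv:2611.27438, 2026.
- [ACGM25] H. Akrami, B. R. Chaudhury, J. Garg and A. Murhekar. On the theoretical foundations of data exchange economies. EC 2025. arXiv:2412.01968.
- [And78] R. M. Anderson. An elementary core equivalence theorem. *Econometrica*, 1978.
- [BGI+24] A. Bhaskara, S. Gollapudi, S. Im, K. Kollias, K. Munagala and G. S. Sankar. Data exchange markets via utility balancing. WWW 2024.
- [CDDT09] X. Chen, D. Dai, Y. Du and S.-H. Teng. Settling the complexity of Arrow–Debreu equilibria in markets with additively separable utilities. FOCS 2009.
- [CMPV05] B. Codenotti, B. McCune, S. Penumatcha and K. Varadarajan. Market equilibrium for CES exchange economies: existence, multiplicity, and computation. FSTTCS 2005.
- [CPY17] X. Chen, D. Paparas and M. Yannakakis. The complexity of non-monotone markets. *J. ACM*, 2017.
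- [DFHM24] A. Deligkas, J. Fearnley, A. Hollender and T. Melissourgos. Pure-Circuit: tight inapproximability for PPAD. *J. ACM*, 2024. arXiv:2209.15149.
- [DS63] G. Debreu and H. Scarf. A limit theorem on the core of an economy. *International Economic Review*, 1963.
- [GLS88] M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- [İşc14] İ. İşcan. Hermite–Hadamard type inequalities for harmonically convex functions. *Hacettepe J. Math. Stat.*, 2014.
- [Jai07] K. Jain. A polynomial time algorithm for computing an Arrow–Debreu market equilibrium for linear utilities. *SIAM J. Comput.*, 2007.
- [JV06] K. Jain and K. Varadarajan. Equilibria for economies with production: constant-returns technologies and production planning constraints. SODA 2006.
- [KP25] C. Kroer and D. Peters. Computing Lindahl equilibrium for public goods with and without funding caps. EC 2025.
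- [Neg60] T. Negishi. Welfare economics and existence of an equilibrium for a competitive economy. *Metroeconomica*, 1960.
- [NOR10] A. Nemirovski, S. Onn and U. G. Rothblum. Accuracy certificates for computational problems with convex structure. *Math. Oper. Res.*, 2010.
- [PP21] C. Papadimitriou and B. Peng. Public goods games in directed networks. EC 2021.
- [PV26] S. Pyne and P. Verma. Approximating the core: algorithms, hardness, and applications to pluralistic alignment. arXiv:2612.10875, 2026.
- [Sca67] H. Scarf. The core of an $N$ person game. *Econometrica*, 1967.
- [SKSC25] J. Song, P. Kulkarni, P. Shahkar and B. R. Chaudhury. On the existence and complexity of core-stable data exchanges. NeurIPS 2025. arXiv:2509.16450.
- [TSCM26] Y. B. Tang, J. Song, B. R. Chaudhury and R. Mehta. The stability of data exchange in competitive markets. arXiv:2611.01468, 2026.
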